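\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Mref}{\mathbb M_{\mathrm{ref}}}
\newcommand{\sH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\title{Stability parameters for tilting bundles and the modular realisation problem}
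\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we ask whether a smooth projective variety $X$ with a tilting bundle $\cT$ can always be recovered from $A=\End\cT$ by geometric invariant theory. We show that it cannot. There is a tilting sum of line bundles on a toric weak del Pezzo surface for which no stability parameter makes all points stable, either as representations or as refined representations. This disproves an expectation of Abdelgadir and Chan and answers a question of Qin and Zhang. In every dimension at least two, we find an algebra derived equivalent to a toric variety for which no moduli space of stable representations realises a derived equivalence. On the positive side, we determine all the parameters which recover $X$, for any tilting bundle on any surface, and prove that they exist for every tilting bundle on every del Pezzo surface.
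\end{abstract}

\maketitle

\section{Introduction}

Many derived equivalences between varieties and algebras are explained by a moduli space. The projective line parametrises stable representations of the Kronecker quiver, and the universal representation gives Beilinson's equivalence. The McKay correspondence \cite{BKR} has the same shape, as do King's equivalences for rational surfaces \cite{Ki2}. In each case one starts with an algebra and picks a stability parameter, and geometric invariant theory (GIT) supplies both the variety and the equivalence.

It is natural to wonder if this is always so. Let $X$ be a smooth projective variety with a tilting bundle $\cT$, and let $A=\End\cT$. Each point $x\in X$ gives an $A$-module $\Hom(\cT,\cO_x)$. We say that a parameter $\theta$ {\em stabilises} $X$ if all of these modules are $\theta$-stable in the sense of King \cite{Ki}. Bergman--Proudfoot \cite{BP} call such a parameter {\em great}. For full strong exceptional collections of bundles, they show that it identifies $X$ with a connected component of King's moduli space. The difficulty is to know that $\theta$ exists. This is understood under hypotheses of global generation \cite{BP,CS,CW,Kar}. Qin--Zhang \cite{QZ} ask whether $\theta$ can always be found when $X$ is a surface and $\cT$ is a direct sum of line bundles. They find it on del Pezzo surfaces of degree at least three, under a condition on the first and last line bundles.

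Abdelgadir--Chan \cite{AC} approach this {\em modular realisation problem} by adding monoidal data to the moduli problem, building on \cite{AU,CL}. When $\cT$ is a direct sum of line bundles, they identify $X$ with an open substack $\Mref^\circ$ of the moduli stack $\Mref$ of {\em refined representations}. The latter is a torus quotient, and stability there is easier to achieve than King's. They expect that some $\theta$ always stabilises $X$ in this refined sense, and that $\Mref^\circ$ is cut out by GIT \cite[Introduction and Section~8.1]{AC}. Our first result, Theorem~\ref{thm:example}, settles both this and the question of Qin--Zhang in the negative.

\begin{theorem}\label{thm:1}
Let $S$ be the blow-up of $\bP^1\times\bP^1$ at its four torus fixed points. There is a tilting bundle on $S$, a direct sum of eight line bundles, for which no parameter stabilises $S$ in either the ordinary or the refined sense.
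\end{theorem}

One might hope that the fault lies with the equivalence rather than the algebra, so that a different moduli space of $A$-modules realises a different equivalence. Theorem~\ref{thm:noGIT} rules this out too.

\begin{theorem}\label{thm:2}
For each $n\geq 2$, there is a smooth projective toric $n$-fold $X$ with a tilting bundle $\cT$, whose endomorphism algebra $A$ has the following property. For no dimension vector and no $\theta$ does a family of $\theta$-stable $A$-modules over a smooth projective variety induce a derived equivalence with $A$. If $n\geq3$, we may take $\cT$ to be a direct sum of line bundles, and then refined representations fail as well.
\end{theorem}

We turn next to the question of when GIT does succeed. On a surface, a stability parameter has the form $\theta=H\cdot c_1-\beta\rank$ for a $\bQ$-divisor class $H$ and a rational number $\beta$. Write $\mu^+_H$ and $\mu^-_H$ for the largest and smallest Harder--Narasimhan slopes. Theorem~\ref{thm:criterion} gives the following complete answer.

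\begin{theorem}\label{thm:3}
Let $\cT$ be any tilting bundle on a smooth projective surface $X$. Then $\theta$ stabilises $X$ if and only if $H$ is ample and
$$\mu^+_H(\cT\otimes\omega_X)<\beta<\mu^-_H(\cT).$$
\end{theorem}

This explains what goes wrong in Theorem~\ref{thm:1}. The tilting condition gives $\Hom(\cT,\cT\otimes\omega_X)=0$, whereas GIT needs this vanishing to be forced by slopes. The two differ just as an effective divisor differs from one with an effective multiple. On $S$, the sum of the four $(-2)$-curves is twice a class which is not effective. The surface $S$ is weak del Pezzo, so the next result, Theorem~\ref{thm:delPezzo}, is sharp in that ampleness of $-K_X$ cannot be relaxed to nef and big.

\begin{theorem}\label{thm:4}
Let $\cT$ be any tilting bundle on a del Pezzo surface $X$. Then for some $\theta$, the surface $X$ is the fine moduli space of $\theta$-stable $\End\cT$-modules with the dimension vector of a point, and $\cT^\vee$ is the universal module.
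\end{theorem}

There is no restriction here on the degree of $X$ or the ranks of the summands of $\cT$, and no classification of exceptional collections is used. Instead, when the slope inequality fails for some $H$, we use Riemann--Roch to find a direction in the nef cone along which it improves.

We close with some remarks on sources and scope. Half of the proof of Theorem~\ref{thm:3} adapts Bridgeland's analysis of stability conditions for which points are stable \cite[Section~10]{Br}. Comparisons of quiver stability with slope stability for particular exceptional collections can be found in \cite{AM,Mai}. Our use of Mukai's lemma follows Kuleshov--Orlov \cite{KO}. The reconstruction theorems of \cite{AC} are not affected by our examples, which show rather that they recover varieties that GIT cannot. None of our examples is Fano, and we do not know if Theorem~\ref{thm:4} holds for Fano varieties of higher dimension.

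\subsubsection*{Notation and conventions}
The base field $k$ is algebraically closed of characteristic zero. Varieties and stacks are connected, and modules are finite dimensional right modules. We write $K=K_X$ for the canonical class, $\sH^i$ for cohomology sheaves, and use additive notation in Picard groups. A sheaf $V$ is {\em rigid} if $\Ext^1(V,V)=0$.

\section{Background: tilting bundles and stability}

In this section, we fix our setup and record two elementary facts. Let $X$ be a smooth projective variety of dimension $n$. Let $\cT=\bigoplus_{i\in Q_0}\cT_i$ be a tilting bundle, that is, a vector bundle which generates $D^b(X)$ and has no higher self-extensions. We assume the $\cT_i$ are indecomposable and pairwise non-isomorphic, and put $A=\End\cT$. The equivalence $\RHom(\cT,-)$ identifies the category of $A$-modules with the heart
$$\cA=\{N\in D^b(X)\mid \Ext^i(\cT,N)=0\text{ for }i\neq0\}.$$
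We make this identification throughout. Each $\cO_x$ lies in $\cA$ and has dimension vector $\vec d=(\rank\cT_i)_i$.

\begin{definition}
A {\em stability parameter} is a homomorphism $\theta\colon K_0(X)\to\bQ$ vanishing on $\vec d$. We write $\theta=\sum\theta_i\,\chi(\cT_i,-)$ and put $H_\theta=-\sum\theta_i\,c_1(\cT_i)$. A module of dimension vector $\vec d$ is {\em $\theta$-stable} (resp.\ {\em $\theta$-semistable}) if $\theta(N)>0$ (resp.\ $\geq 0$) for every non-zero proper submodule $N$. We say $\theta$ {\em stabilises} $X$ if every $\cO_x$ is $\theta$-stable.
\end{definition}

\begin{lemma}\label{lem:ample}
The parameters which stabilise $X$ form an open set, and for each of them $H_\theta$ is ample.
\end{lemma}
\begin{proof}
Submodules of the $\cO_x$ have only finitely many dimension vectors, so the set is defined by finitely many strict inequalities. If $\theta$ stabilises $X$, then the family $\cT^\vee$ gives an injective, hence finite, morphism from $X$ to King's moduli space \cite{Ki}. The ample class given by GIT pulls back to a positive multiple of $\sum\theta_i\,c_1(\cT_i^\vee)=H_\theta$.
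\end{proof}

\begin{lemma}\label{lem:cohomology}
Let $N\in\cA$. Then $\sH^i(N)=0$ unless $-n\leq i\leq0$. For some $m$, the sheaf $\sH^0(N)$ is a quotient of $\cT^{\oplus m}$ and $\sH^{-n}(N)$ is a subsheaf of $(\cT\otimes\omega_X)^{\oplus m}$.
\end{lemma}
\begin{proof}
The indecomposable projectives of $\cA$ are the $\cT_i$. By Serre duality, the indecomposable injectives are the $\cT_i\otimes\omega_X[n]$. A projective resolution thus presents $N$ as a complex of sums of the $\cT_i$ in degrees $\leq0$. An injective resolution presents it as a complex of sums of the $\cT_i\otimes\omega_X$ in degrees $\geq-n$.
\end{proof}

\section{Stability parameters on surfaces}\label{sec:surfaces}

In this section, $X$ is a surface, and we determine all parameters which stabilise it. The class $\sum\theta_i[\cT_i]$ has rank zero, so Riemann--Roch gives
\begin{equation}\label{eq:theta}
\theta(F)=H\cdot c_1(F)-\beta\rank F
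\end{equation}
with $H=H_\theta$ and $\beta\in\bQ$. Conversely, any rational pair $(H,\beta)$ defines a stability parameter. For a torsion-free sheaf $V\neq0$, we put
$$\nu(V)=c_1(V)/\rank V,\qquad \mu_H(V)=H\cdot\nu(V).$$
When $H$ is nef, $\mu^+_H(V)$ denotes the largest slope of a non-zero subsheaf, and $\mu^-_H(V)=-\mu_H^+(V^\vee)$ the smallest slope of a non-zero torsion-free quotient.

\begin{lemma}\label{lem:sub}
Let $N$ be a non-zero proper submodule of $\cO_x$. Then $\sH^{-2}(N)=0$, and $\sH^{-1}(N)$ is a subsheaf of some $(\cT\otimes\omega_X)^{\oplus m}$. Furthermore, $N$ is not a sheaf of finite length.
\end{lemma}
\begin{proof}
Let $Q=\cO_x/N\in\cA$. Then $\sH^i(N)\simeq\sH^{i-1}(Q)$ for $i<0$, so the first assertion follows from Lemma~\ref{lem:cohomology}. The dimension vector of a sheaf of finite length is an integer multiple of $\vec d$, and that of $N$ is not.
\end{proof}

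\begin{theorem}\label{thm:criterion}
For a stability parameter $\theta$ written as in (\ref{eq:theta}), the following are equivalent.
\begin{enumerate}
\item $\theta$ stabilises $X$.
\item $H$ is ample, and $\cO_y$ is $\theta$-stable for at least one $y\in X$.
\item $H$ is ample, and $\mu^+_H(\cT\otimes\omega_X)<\beta<\mu^-_H(\cT)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:ample} shows that (1) implies (2).

We next show that (2) implies (1). Suppose $\cO_x$ is not stable, so $x\neq y$. Choose a non-zero proper submodule $N\subset\cO_x$ with $\theta(N)$ as small as possible. Then $\theta(N)\leq0$, so $N$ minimises $\theta$ among all submodules of $\cO_x$, including the trivial ones. Let $Q=\cO_x/N$.

The image of a non-zero map $N\to\cO_y$ is a proper submodule of $\cO_y$ for dimension reasons, so has $\theta>0$. The kernel would then contradict minimality. Likewise, the image of a non-zero map $\cO_y\to Q$ has $\theta<0$, and its preimage in $\cO_x$ would contradict minimality. Hence $\Hom(N,\cO_y)=\Hom(\cO_y,Q)=0$. Since $\RHom(\cO_x,\cO_y)=0$, Serre duality gives
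$$\Ext^i(N,\cO_y)\simeq\Ext^{i+1}(Q,\cO_y)\simeq\Ext^{1-i}(\cO_y,Q)^*,$$
which vanishes for $i\geq1$. Thus $\RHom(N,\cO_y)=0$ and $N$ vanishes near $y$. By Lemma~\ref{lem:sub}, $\sH^{-1}(N)$ is torsion-free and therefore zero, and $N$ is a sheaf with one-dimensional support. Then $\theta(N)=H\cdot c_1(N)>0$, a contradiction.

Now assume (3), and let $N$ be a non-zero proper submodule of $\cO_x$. We have $\theta(N)=\theta(\sH^0(N))-\theta(\sH^{-1}(N))$. As $\sH^0(N)$ is a quotient of $\cT^{\oplus m}$, it has $\theta\geq0$, with equality only if it has finite length. As $\sH^{-1}(N)$ is a subsheaf of $(\cT\otimes\omega_X)^{\oplus m}$, it has $\theta\leq0$, with equality only if it is zero. Lemma~\ref{lem:sub} forbids equality in both. Hence $\theta(N)>0$ and (1) holds.

It remains to show that (1) implies the inequalities in (3). Let $\mathsf P\subset\cA$ consist of the modules whose non-zero quotients all have $\theta<0$, and $\mathsf Q\subset\cA$ of those whose submodules all have $\theta\geq0$. This is a torsion pair, the torsion part of a module being the smallest submodule on which $\theta$ attains its minimum. Tilting \cite{HRS} gives a heart $\cB$, generated under extensions by $\mathsf Q$ and $\mathsf P[-1]$, on which $\theta\geq0$.

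We claim that objects of $\cB$ have cohomology sheaves in degrees $-1$ and $0$ only. If $P\in\mathsf P$, then $\Hom(P,\cO_x)=0$ for all $x$ because $\cO_x\in\mathsf Q$. So $\sH^0(P)=0$, which proves the claim for $P[-1]$. Now let $Q\in\mathsf Q$. A non-zero map $\cO_x\to Q$ is injective in $\cA$, since otherwise its image has $\theta<0$. Its cokernel $Q'$ again lies in $\mathsf Q$, and $\Hom(\cO_z,Q)$ embeds in $\Hom(\cO_z,Q')$ for $z\neq x$. By induction on the dimension of $Q$, the space $\Hom(\cO_x,Q)\simeq\Ext^2(Q,\cO_x)^*$ vanishes for all but finitely many $x$. Thus $\sH^{-2}(Q)$ vanishes generically. It is torsion-free by Lemma~\ref{lem:cohomology}, so it is zero and the claim follows.

By \cite[Lemma~1.1.2]{Pol}, the claim implies that
$$\mathsf T=\cB\cap\Coh(X),\qquad\mathsf F=\cB[-1]\cap\Coh(X)$$
form a torsion pair in $\Coh(X)$. For $G\in\cB$, the group $\Ext^i(\cT,G)$ is the $i$-th cohomology of $G$ with respect to $\cA$, so vanishes for $i\neq0,1$. Hence $\Hom(\cT,G)=0$ for $G\in\mathsf F$, whilst $\Hom(G,\cT\otimes\omega_X)\simeq\Ext^2(\cT,G)^*=0$ for $G\in\mathsf T$. In other words, $\cT\in\mathsf T$ and $\cT\otimes\omega_X\in\mathsf F$. It follows that $\theta\geq0$ on quotient sheaves of $\cT$ and $\theta\leq0$ on subsheaves of $\cT\otimes\omega_X$. This gives $\mu_H^+(\cT\otimes\omega_X)\leq\beta\leq\mu^-_H(\cT)$. By Lemma~\ref{lem:ample} we may perturb $\beta$ in either direction, so both inequalities are strict.
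\end{proof}

For completeness, we recall why a stabilising parameter recovers a surface as the entire moduli space. The argument is the standard one from \cite[Section~8]{BKR}.

\begin{lemma}\label{lem:whole}
If $\theta$ stabilises the surface $X$, then $X$ is the fine moduli space of $\theta$-stable $A$-modules of dimension vector $\vec d$, with universal module $\cT^\vee$.
\end{lemma}
\begin{proof}
Let $M$ be $\theta$-semistable of dimension vector $\vec d$. Any non-zero map between $M$ and $\cO_x$, in either direction, is an isomorphism. If there are none, then $\Ext^i(M,\cO_x)=0$ for $i\neq1$ by Serre duality, and for $i=1$ because $\chi(M,\cO_x)=0$. This cannot hold for all $x$. So the semistable modules are exactly the $\cO_x$, and all are stable. Karmazyn \cite{Kar} shows that when the tilting equivalence gives such a bijection, $X$ represents the moduli functor with universal module $\cT^\vee$.
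\end{proof}

\section{Del Pezzo surfaces}\label{sec:delPezzo}

In this section, we show that the inequality of Theorem~\ref{thm:criterion} can always be arranged when $X$ is a del Pezzo surface.

We will need slope stability with respect to an arbitrary non-zero nef real class $H$, for which we refer to \cite[Section~2]{GKP}. Just as for ample classes, a bundle has a maximal destabilising subsheaf. It is saturated and semistable, it contains every subsheaf of maximal slope, and the quotient has strictly smaller $\mu_H^+$. Saturated subsheaves of bundles on a surface are locally free. Note that $K\cdot H<0$, so twisting by $\omega_X$ lowers slopes. We also need Mukai's lemma \cite[Section~2]{KO}: if $0\to G'\to G\to G''\to0$ is exact, $G$ is rigid and $\Hom(G',G'')=\Ext^2(G'',G')=0$, then $G'$ and $G''$ are rigid.

The following computation is the key step.

\begin{lemma}\label{lem:RR}
Let $H$ be a non-zero nef class on a del Pezzo surface. Let $V,W$ be rigid $H$-semistable bundles with
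$$H^0(V\otimes W)=0\qquad\text{and}\qquad\mu_H(V)+\mu_H(W)\geq0.$$
Put $B=\nu(V)+\nu(W)-K$. If $E\subset V$ and $F\subset W$ are non-zero saturated subsheaves with $\mu_H(E)=\mu_H(V)$ and $\mu_H(F)=\mu_H(W)$, then
$$B\cdot\big(\nu(E)+\nu(F)\big)<0.$$
\end{lemma}
\begin{proof}
Since $V$ is rigid, $\Ext^1(E,V)$ embeds in $\Ext^2(V/E,V)\simeq\Hom(V,(V/E)\otimes\omega)^*$. This vanishes, because $V/E$ is zero or semistable of the same slope as $V$. As $\Hom(E,V)\neq0$, we get $\chi(E^\vee\otimes V)>0$. On the other hand, $H^0(E\otimes W)=0$, and $H^2(E\otimes W)\simeq\Hom(E,W^\vee\otimes\omega)^*$ vanishes by comparing slopes. So $\chi(E\otimes W)\leq0$. By symmetry, $\chi(F^\vee\otimes W)>0\geq\chi(F\otimes V)$.

Write $\bar\chi=\chi/\rank$ and $\kappa=\mathrm{ch}_2/\rank$. Riemann--Roch reads
$$\bar\chi(G\otimes G')=1-\tfrac12K\cdot\big(\nu(G)+\nu(G')\big)+\nu(G)\cdot\nu(G')+\kappa(G)+\kappa(G').$$
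Dualising changes the sign of $\nu$ and preserves $\kappa$. Setting $c=\tfrac12K\cdot(\nu(W)-\nu(V))+\kappa(V)-\kappa(W)$, we find
\begin{align*}
0&<\bar\chi(E^\vee\otimes V)-\bar\chi(E\otimes W)=-B\cdot\nu(E)+c,\\
0&<\bar\chi(F^\vee\otimes W)-\bar\chi(F\otimes V)=-B\cdot\nu(F)-c.
\end{align*}
Adding these gives the result.
\end{proof}

Now let $\cT$ be a tilting bundle on a del Pezzo surface $X$. For nef $H$, define
$$h(H)=\mu_H^+(\cT^\vee)+\mu^+_H(\cT\otimes\omega_X).$$
Our goal is to make $h$ negative. By definition, $h(H)$ is the maximum of $H\cdot(\nu(E)+\nu(F))$ over non-zero saturated subsheaves $E\subset\cT^\vee$ and $F\subset\cT\otimes\omega_X$. The nef cone has finitely many integral generators, and on each of them these numbers are bounded above and have bounded denominators. By Dickson's lemma, finitely many pairs $(E,F)$ suffice to compute the maximum for all nef $H$. Thus $h$ is the maximum of finitely many linear functions.

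\begin{proposition}\label{prop:descent}
Let $H$ be a non-zero nef class with $h(H)\geq0$. There is a class $\tilde B$ with $H\cdot\tilde B>0$ such that, for small $\epsilon>0$, the class $H+\epsilon\tilde B$ is nef and $h(H+\epsilon\tilde B)<h(H)$.
\end{proposition}
\begin{proof}
Let $V\subset\cT^\vee$ and $W\subset\cT\otimes\omega_X$ be the maximal destabilising subsheaves. Comparing slopes, there are no non-zero maps from $V$ to $\cT^\vee/V$ or to its twist by $\omega_X$. So $V$ is rigid by Mukai's lemma, and similarly so is $W$. Moreover,
$$H^0(V\otimes W)\subset\Hom(\cT,\cT\otimes\omega_X)\simeq\Ext^2(\cT,\cT)^*=0.$$
Put $B=\nu(V)+\nu(W)-K$, so that $H\cdot B=h(H)-K\cdot H>0$. Lemma~\ref{lem:RR} suggests moving in the direction $B$, but this may point out of the nef cone. We correct it by contracting curves.

Let $\Sigma$ be the set of $(-1)$-curves $C$ with $H\cdot C=0$ and $B\cdot C<0$. The Hodge index theorem gives the following fact.
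\begin{enumerate}
\item[$(*)$] A non-zero effective divisor $D$ with $D^2\geq0$ and $H\cdot D=0$ is a positive multiple of $H$.
\end{enumerate}
If two curves of $\Sigma$ met, then applying $(*)$ to their sum would give $H\cdot B<0$. So they are disjoint. Let $\pi\colon X\to X'$ contract them. Then $X'$ is del Pezzo, and $H=\pi^*H'$ for a non-zero nef class $H'$. We set $\tilde B=\pi^*\pi_*B$ and note that $H\cdot\tilde B=H\cdot B>0$.

We first check nefness. The cone of curves of $X$ is generated by finitely many curves $C$, each of which is a $(-1)$-curve or has $C^2\geq0$. We need $\tilde B\cdot C\geq0$ whenever $H\cdot C=0$. If $C^2\geq0$, this follows from $(*)$. If $C\in\Sigma$, then $\tilde B\cdot C=0$. If $C$ is a $(-1)$-curve disjoint from all curves of $\Sigma$, then $\tilde B\cdot C=B\cdot C\geq0$. Finally, if a $(-1)$-curve $C\notin\Sigma$ meets some $C'\in\Sigma$, then $\tilde B\cdot C=\tilde B\cdot(C+C')>0$ by $(*)$.

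Next we verify the hypotheses of Lemma~\ref{lem:RR} on $X'$. For a bundle $G$ on $X$, let $G'=(\pi_*G)^{\vee\vee}$, so $\nu(G')=\pi_*\nu(G)$. Since $H=\pi^*H'$, this operation preserves slopes, semistability and saturated inclusions. It also preserves rigidity. Indeed, $H^1(\pi_*(G^\vee\otimes G))$ embeds in $H^1(G^\vee\otimes G)$ by the Leray spectral sequence. It surjects onto $H^1(G'^\vee\otimes G')$, because $\pi_*(G^\vee\otimes G)$ is a subsheaf of finite colength in $G'^\vee\otimes G'$.

We must also show $H^0(V'\otimes W')=0$. Let $C\in\Sigma$. We have $H^1(V^\vee\otimes V)=0$, and $H^2(V^\vee\otimes V(-C))\simeq\Hom(V,V(K+C))^*=0$ by comparing slopes. Hence $V|_C$ is rigid, so the degrees of its line bundle summands differ by at most one. The largest of them is therefore less than $\nu(V)\cdot C+1$. The same applies to $W$. So each line bundle summand of $(V\otimes W)|_C$ has degree less than
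$$(\nu(V)+\nu(W))\cdot C+2=B\cdot C+1<1.$$
Thus $(V\otimes W)(mC)|_C$ has no sections for $m\geq1$. Consequently, a section of $V\otimes W$ defined away from the curves of $\Sigma$ has no poles along them. This gives $H^0(V'\otimes W')=H^0(V\otimes W)=0$.

Now let $(E,F)$ be any pair which attains the maximum defining $h(H)$. Then $E\subset V$ and $F\subset W$ are saturated, with the same slopes as $V$ and $W$. Applying Lemma~\ref{lem:RR} to $E'\subset V'$ and $F'\subset W'$ gives
$$\tilde B\cdot(\nu(E)+\nu(F))=\pi_*B\cdot(\nu(E')+\nu(F'))<0.$$
Since $h$ is the maximum of finitely many linear functions, and all those attaining the maximum at $H$ decrease along $\tilde B$, so does $h$.
\end{proof}

\begin{theorem}\label{thm:delPezzo}
Let $\cT$ be a tilting bundle on a del Pezzo surface $X$. Then some $\theta$ stabilises $X$. Hence $X$ is the fine moduli space of $\theta$-stable $A$-modules of dimension vector $\vec d$, with universal module $\cT^\vee$.
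\end{theorem}
\begin{proof}
Suppose that $h\geq0$ on the whole nef cone. By Proposition~\ref{prop:descent}, $h$ cannot vanish at a non-zero nef class. Being continuous and homogeneous, it therefore tends to infinity with $H$. So it attains a minimum on the closed set of nef classes with $H^2\geq1$. Apply Proposition~\ref{prop:descent} at this minimum. As $H\cdot\tilde B>0$, the class $H+\epsilon\tilde B$ lies in the same set for small $\epsilon>0$, a contradiction.

Hence $h(H)<0$ for some nef $H$, which by continuity we may take to be ample and rational. This says $\mu_H^+(\cT\otimes\omega_X)<\mu_H^-(\cT)$. Choose a rational $\beta$ between the two, and apply Theorem~\ref{thm:criterion} and Lemma~\ref{lem:whole}.
\end{proof}

\section{Refined representations and GIT stability}\label{sec:refined}

In this section, we make stability for refined representations explicit. We allow $X$ to have any dimension, but assume $\cT=\bigoplus_{i\in Q_0}L_i$ is a direct sum of line bundles. After twisting, one of them is $\cO_X$.

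We recall what is needed from \cite[Sections~7 and~8]{AC}. Let $G=\mathbb G_m^{Q_0}/\mathbb G_m$. Its character group $\Lambda_Q$ is the group of integral stability parameters, and $\theta\mapsto\bigotimes L_i^{-\theta_i}$ is a surjection $\Lambda_Q\to\Pic X$. Let $\Lambda_r$ be the kernel, and $Q_1$ the set of arrows in the quiver of $A$. Then
$$\Mref=[\mathcal R_A/G],\qquad\mathcal R_A\subset\mathbb A^{Q_1}\times\Hom(\Lambda_r,\mathbb G_m),$$
where $\mathcal R_A$ is closed and $G$-invariant. The first factor records an $A$-module, and $G$ acts on the second by translation. The family $\cT^\vee$ lifts to a morphism $f\colon X\to\Mref$, which is an isomorphism onto the open substack $\Mref^\circ$. We say $\theta$ {\em stabilises $X$ in the refined sense} if every $f(x)$ is GIT stable with respect to $\theta$. Unlike \cite{AC}, we do not ask that $\theta$ be generic, which only strengthens our negative results.

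For $x\in X$, let $C_x\subset\Pic(X)_\bR$ be the cone spanned by those differences $L_j-L_i$ for which some map $L_i\to L_j$ is non-zero at $x$.

\begin{proposition}\label{prop:refined}
The point $f(x)$ is $\theta$-stable if and only if $H_\theta$ lies in the interior of $C_x$. If $\theta$ stabilises $X$, then it does so in the refined sense. If it does so in the refined sense, then $H_\theta$ is ample.
\end{proposition}
\begin{proof}
By the Hilbert--Mumford criterion \cite[Proposition~2.5]{Ki}, a point is $\theta$-stable if and only if $\gamma(\theta)>0$ for each non-zero cocharacter $\gamma\colon\Lambda_Q\to\bZ$ under which it has a limit. The limit exists in the second factor of $\mathcal R_A$ exactly when $\gamma$ kills $\Lambda_r$, that is, when it factors through $\Pic X$. For such $\gamma$, the coordinate given by a map $L_i\to L_j$ has weight $\gamma(L_j-L_i)$. So the limit exists in the first factor exactly when $\gamma\geq0$ on $C_x$. This proves the first assertion. The second holds because these cocharacters are among those used to test ordinary stability.

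For the last, note that there are only finitely many distinct cones $C_x$, so $H_\theta$ lies in the interior of their intersection. Every class in $C_x$ is non-negative on the irreducible curves through $x$. The intersection therefore consists of nef classes.
\end{proof}

\begin{corollary}\label{cor:obstruction}
Suppose there is a point $x$ and a non-zero effective $1$-cycle $\Gamma$ with $D\cdot\Gamma\leq0$ for all $D\in C_x$. Then no parameter stabilises $X$ in either sense. Furthermore, $\Mref^\circ$ is not a connected component of the $\theta$-semistable locus of $\Mref$ for any $\theta$.
\end{corollary}
\begin{proof}
The cone $C_x$ contains no ample class, which gives the first assertion. Suppose $\Mref^\circ$ were such a component. Its orbits are all free, so they would be closed in the semistable locus, and every $f(x)$ would be stable.
\end{proof}

On surfaces, passing to refined representations turns out to gain nothing.

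\begin{corollary}
If $X$ is a surface which is stabilised by some parameter in the refined sense, then it is stabilised by some parameter in the ordinary sense.
\end{corollary}
\begin{proof}
Let $y$ be a general point. By Proposition~\ref{prop:refined}, there is an ample rational class $H$ in the interior of $C_y$. So $H=\sum c_{ij}(L_j-L_i)$ with rational $c_{ij}>0$, the sum running over all $i\neq j$ with $\Hom(L_i,L_j)\neq0$. Put $\theta=\sum c_{ij}\big(\chi(L_i,-)-\chi(L_j,-)\big)$, so that $H_\theta=H$. A submodule $N\subset\cO_y$ is supported on a set $I\subset Q_0$ such that, for each of these pairs, $j\in I$ implies $i\in I$. Thus $\theta(N)$ is the sum of the $c_{ij}$ with $i\in I$ and $j\notin I$. If $N$ is non-zero and proper, this sum is not empty because $\cO_y$ is indecomposable. So $\cO_y$ is $\theta$-stable, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{An example: a weak del Pezzo surface of degree four}\label{sec:example}

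In this section, we prove Theorem~\ref{thm:1}. Let $S$ be the blow-up of $\bP^1\times\bP^1$ at the four corners $\{0,\infty\}^2$. Let $a,b$ be the classes of the two rulings, $E_1,\ldots,E_4$ the exceptional curves, and $E=\sum E_i$. Put
$$R=a+b-E,\qquad\text{so that}\qquad -K_S=2a+2b-E=a+b+R.$$
The four rulings through the corners have strict transforms $Z_1,\ldots,Z_4$, which are disjoint $(-2)$-curves. Their sum
$$\Gamma=Z_1+Z_2+Z_3+Z_4$$
has class $2R$. The $Z_i$ and $E_i$ make up the toric boundary of $S$. So $-K_S$ is nef, and $K_S^2=4$.

\begin{lemma}\label{lem:vanishing}
Let $D=pa+qb-\sum m_iE_i$, where $p,q,m_i\geq0$ and $m_i+m_j\leq\min(p,q)+1$ for all $i\neq j$. Then $H^1(\cO(D))=H^2(\cO(D))=0$. In particular, $\cO(R)$ has no cohomology at all.
\end{lemma}
\begin{proof}
We need $H^0(\bP^1\times\bP^1,\cO(p,q))$ to surject onto $\bigoplus_i\cO/\mathfrak m_i^{m_i}$, where $\mathfrak m_i$ is the ideal of the $i$-th corner. Since $m_i\leq\min(p,q)+1$, the $i$-th summand is spanned by the global monomial sections which vanish to order less than $m_i$ at that corner. The orders of vanishing of a monomial at two different corners add up to at least $\min(p,q)$. So these monomials map to zero in the other summands, and surjectivity follows. For $D=R$, source and target both have dimension four.
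\end{proof}

\begin{proposition}\label{prop:collection}
The sequence
\begin{equation}\label{eq:collection}
\cO(-R),\ \cO(E_1),\ \cO(E_2),\ \cO(E_3),\ \cO(E_4),\ \cO(a),\ \cO(b),\ \cO(-K_S)
\end{equation}
is a full strong exceptional collection on $S$.
\end{proposition}
\begin{proof}
Orlov's blow-up formula \cite{Or} and the sequences $0\to\cO\to\cO(E_i)\to\cO_{E_i}(-1)\to0$ give the standard full exceptional collection
$$\cO,\ \cO(E_1),\ldots,\cO(E_4),\ \cO(a),\ \cO(b),\ \cO(a+b).$$
By Serre duality, we may replace the first term by $\cO(-K_S)$, placed at the end. The last two terms $\cO(a+b)$ and $\cO(-K_S)$ now differ by $R$. By Lemma~\ref{lem:vanishing} they are mutually orthogonal, so we may swap them. Moving $\cO(a+b)$ from the end to the front, where it becomes $\cO(a+b+K_S)=\cO(-R)$, shows that (\ref{eq:collection}) is full and exceptional.

For strongness, we list the differences of a later and an earlier term. The classes $E_j-E_i$ and $b-a$ have no cohomology. Up to exchanging $a$ and $b$, the others are
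$$a+b-E+E_i,\quad 2a+b-E,\quad 3a+3b-2E,\quad a-E_i,\quad 2a+2b-E-E_i.$$
Each satisfies the hypothesis of Lemma~\ref{lem:vanishing}.
\end{proof}

Let $\cT_S$ be the direct sum of the line bundles (\ref{eq:collection}).

\begin{theorem}\label{thm:example}
For the tilting bundle $\cT_S$, no parameter stabilises $S$ in either the ordinary or the refined sense. The substack $\Mref^\circ\simeq S$ is not a connected component of any GIT semistable locus of $\Mref$.
\end{theorem}
\begin{proof}
The intersection numbers of $R$ with the terms of (\ref{eq:collection}) are, in order,
$$2,\ 1,\ 1,\ 1,\ 1,\ 1,\ 1,\ 0.$$
There are no maps from later terms to earlier ones, so
\begin{equation}\label{eq:monotone}
(L_j-L_i)\cdot\Gamma\leq0\qquad\text{whenever }\Hom(L_i,L_j)\neq0.
\end{equation}
Hence Corollary~\ref{cor:obstruction} applies at every point.
\end{proof}

\section{Algebras with no realisation by GIT}\label{sec:noGIT}

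In this section, we modify the example so that the algebra determines both the variety and the tilting bundle. The first step is a variant of the point object argument of Bondal--Orlov \cite{BO}.

\begin{proposition}\label{prop:unique}
Let $\cT$ be a tilting bundle on a smooth projective variety $X$, and suppose $K_X\cdot C\neq0$ for every irreducible curve $C$. Let $Y$ be a smooth projective Deligne--Mumford stack with a tilting bundle $\cU$ such that $\End\cU\simeq\End\cT$. Then there is an isomorphism $Y\simeq X$ which identifies $\cU$ with a twist of $\cT$ by a line bundle.
\end{proposition}
\begin{proof}
Composing the two tilting equivalences gives an equivalence $\Psi\colon D^b(Y)\to D^b(X)$ with $\Psi(\cU)=\cT$. Let $F$ be a simple object of $\Coh(Y)$, that is, an irreducible representation of the stabiliser of a point. Then $F\otimes\omega_Y^m\simeq F$ for some $m>0$. As $\Psi$ commutes with Serre functors, $\dim Y=\dim X$ and each cohomology sheaf $G$ of $\Psi(F)$ satisfies $G\otimes\omega_X^m\simeq G$.

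Suppose the support of $G$ contains an irreducible curve $C$. Pulling back to the normalisation of $C$ and dividing by torsion gives a non-zero bundle which is invariant under twisting by $\omega_X^m$. Taking degrees gives $K_X\cdot C=0$, contrary to hypothesis. So $\Psi(F)$ has finite support. It has only scalar endomorphisms and no negative self-extensions, so it is a shift of some $\cO_x$ by \cite[Lemma~4.5]{Huy}. The shift is zero since $\RHom(\cU,F)$ lies in degree zero.

In particular, non-isomorphic simple sheaves on $Y$ have no extensions between them. This forces each stabiliser to act trivially on the tangent space, so $Y$ is a gerbe over its coarse space. If the stabilisers were non-trivial, then splitting each sheaf into its invariant part and a complement would decompose $D^b(Y)$. But $D^b(X)$ is indecomposable, so $Y$ is a variety. Finally, an equivalence sending points to points is the composite of an isomorphism and a twist by a line bundle \cite[Corollary~5.23]{Huy}.
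\end{proof}

For surfaces, we also need the following case of the universal extension construction of Hille--Perling \cite{HP}.

\begin{lemma}\label{lem:blowup}
Let $\cT$ be a tilting bundle on a smooth projective surface, and $\pi$ the blow-up of a point $p$. Then $\pi^*\cT$ is a direct summand of a tilting bundle.
\end{lemma}
\begin{proof}
Let $C$ be the exceptional curve and $G=\cO_C(-1)$. Then $G$ is exceptional, $\RHom(\pi^*\cT,G)=0$ and $\RHom(G,\pi^*\cT)=\cT|_p[-1]$. Let $P=\cT^{\oplus\rank\cT}$, and let $v\in P|_p$ be given by a basis of $\cT|_p$. It defines an extension
$$0\to\pi^*P\to V\to G\to0.$$
The sheaf $V$ is the kernel of the surjection from $\pi^*P(C)$ to $(P|_p/kv)\otimes\cO_C(-1)$, so it is locally free. The connecting map $\Hom(P,\cT)\to\cT|_p$ is evaluation at $v$, which is onto. So $\Ext^{>0}(V,\pi^*\cT)=0$. Also $\Ext^{>0}(\pi^*\cT,V)=0$ and $\RHom(V,G)=k$, whence $\Ext^{>0}(V,V)=0$. Finally, $\pi^*\cT\oplus V$ generates by \cite{Or}.
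\end{proof}

\begin{theorem}\label{thm:noGIT}
For each $n\geq2$, there is a smooth projective toric $n$-fold $X$ with a tilting bundle $\cT$ such that
\begin{enumerate}
\item no parameter stabilises $X$, and
\item up to isomorphism and twisting by a line bundle, $(X,\cT)$ is the only smooth projective Deligne--Mumford stack with a tilting bundle whose endomorphism algebra is $A=\End\cT$.
\end{enumerate}
If $n\geq3$, then $\cT$ is a direct sum of line bundles and (1) also holds in the refined sense.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:unique}, (2) will follow if no irreducible curve has $K_X\cdot C=0$.

Suppose first that $n=2$. Let $\pi\colon X\to S$ be the blow-up of the eight torus fixed points. The boundary curves of $X$ have self-intersection $-4$, $-3$ or $-1$, so none is $K_X$-trivial. Any other irreducible curve meets the boundary, so is $K_X$-negative. Applying Lemma~\ref{lem:blowup} repeatedly and discarding repeated summands, we obtain a tilting bundle $\cT$ with $\pi^*\cT_S$ as a direct summand. Then $\pi^*\cO(-R)$ is a summand of $\cT$, and $\cO(K_X-\pi^*K_S)$ is a summand of $\cT\otimes\omega_X$. Both $2\pi^*R$ and $K_X-\pi^*K_S$ are effective and non-zero. Hence
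$$\mu^-_H(\cT)<0<\mu_H^+(\cT\otimes\omega_X)$$
for every ample $H$, and (1) follows from Theorem~\ref{thm:criterion}.

Now let $n\geq3$. By Serre vanishing, we may choose an ample line bundle $L$ on $S$ such that $K_S+L$ is ample and $\Ext^{>0}(\cT_S,\cT_S\otimes L^m)=0$ for all $m\geq0$. Let $p\colon X\to S$ be the $\bP^{n-2}$-bundle with $p_*\cO(1)=\cO_S\oplus L^{\oplus(n-2)}$, and put
$$\cT=\bigoplus_{m=0}^{n-2}p^*\cT_S\otimes\cO(m).$$
This generates by \cite{Or}, and has no higher self-extensions by our choice of $L$. Let $S_0\subset X$ be the section given by projection onto $\cO_S$, on which $\cO(1)$ is trivial. If $x\in S_0$, then a map between summands of $\cT$ which is non-zero at $x$ restricts to a non-zero map between summands of $\cT_S$. By (\ref{eq:monotone}), Corollary~\ref{cor:obstruction} applies to $x$ and the curve $\Gamma\subset S_0$. This proves (1) in both senses.

Finally, let $\xi$ be the class of $\cO(1)$. Then
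$$-K_X=(n-1)(\xi-p^*L)+p^*(L-K_S).$$
The class $L-K_S$ is ample. The class $\xi-p^*L$ is positive on curves in fibres, and is globally generated away from $S_0$. So $K_X\cdot C<0$ for irreducible curves $C\not\subset S_0$. On the other hand, $K_X|_{S_0}=K_S+(n-2)L$ is ample, so $K_X\cdot C>0$ for $C\subset S_0$.
\end{proof}

If a family of $\theta$-stable $A$-modules over a smooth projective variety $Y$ induces a derived equivalence, then its dual is a tilting bundle with endomorphism algebra $A$, and $\theta$ stabilises $Y$. Twisting by a line bundle does not change the modules in the family. Theorem~\ref{thm:2} therefore follows from Theorem~\ref{thm:noGIT}.

\end{document}
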